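\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hol}{H^{1,\mathrm{loc}}}

\title{Stable Recovery of Multifractal Obstacles\\ from Far-Field Data}
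\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small Chandler-Wilde et al.\ (arXiv:2605.19540) have shown how to formulate and compute sound-soft scattering by obstacles in $\R^n$ whose fractal dimension varies in space. We show that, below dimension $n-1$, such an obstacle can be recovered stably from the field that it scatters. Let the obstacle be a finite union of $d_j$-sets, overlapping in any way, with $n-2<d_j\le d<n-1$. Suppose that its far field is known for wavenumbers up to $K$, with the incident and observation directions confined to one arbitrarily small cap. Firstly, we prove that thresholding a standard linear imaging functional recovers the obstacle to within $O(1/K)$ in Hausdorff distance, and we deduce Lipschitz stability for the nonlinear inverse problem. No weak scattering or non-trapping hypothesis is made. Secondly, we prove H\"older stability for supports of much more general multifractal measures. Finally, we show that $O(\log K)$ random plane waves suffice, as do $O(K^d\log K)$ noisy point values of the far field. The resolution, the Lipschitz exponent and the threshold $n-1$ are sharp, and the number of point values is optimal up to the logarithm. The proofs rest on two-sided bounds for the imaging functional that hold for every compact obstacle.
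\end{quote}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the recovery of a fractal sound-soft obstacle from measurements of the waves that it scatters. Let $O\subset\R^n$, $n\ge2$, be compact, with $\Omega:=\R^n\setminus O$ connected. Given a wavenumber $k>0$ and a direction $\theta$ in the unit sphere $\Sp$, the \emph{total field} $u(\cdot,\theta,k)$ satisfies
\[
\Delta u+k^2u=0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }O,
\]
and $u(x,\theta,k)-\re^{\ri k\theta\cdot x}$ is outgoing. The \emph{far field} $f$ is given by
\begin{equation}\label{eq:far}
u(R\omega,\theta,k)-\re^{\ri kR\theta\cdot\omega}=c_n\frac{\re^{\ri kR}}{(kR)^{(n-1)/2}}\big(f(\omega,\theta,k)+o(1)\big),\qquad R\to\infty,\quad\omega\in\Sp.
\end{equation}
Let $\sigma$ be normalised surface measure and $F(k)$ the integral operator on $L^2(\Sp,\sigma)$ with kernel $f(\cdot,\cdot,k)$. The constant $c_n\ne0$ is chosen so that $S:=I+F$ is the scattering matrix. For $n=3$ this means that $f=2\ri ku^\infty$, where $u^\infty$ is the usual far-field pattern.

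Caetano et al.\ \cite{Cae} reformulated this problem as an operator equation on $O$. Chandler-Wilde, Claret, Hewett, Rozanova-Pierrat and Sadeghi \cite{CCHRS} have recently turned that equation into an integral equation, with a convergent Galerkin method, for multifractal obstacles such as finite unions of $d$-sets of different dimensions. These results allow the far field to be computed from the geometry.

Our purpose is to determine how much of the geometry survives in the far field. One might expect the answer to be very little. Even for smooth obstacles, the classical stability estimates are logarithmic at best \cite{Isa}, and at fixed frequency the problem is exponentially unstable \cite{DR}. Moreover, each wavelength-sized piece of a $d$-set with $d>n-2$ is a strong scatterer, and it has strongly scattering neighbours. So there is no frequency at which the Born approximation is justified.

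Fix a non-empty open set $U\subset\Sp$, the \emph{aperture}, and a weight $a\in C^\infty(\Sp)$ supported in $U$, with $a\ge0$ and $\int a^2\,\rd\sigma=1$. For $x\in\R^n$ we study the \emph{indicators}
\begin{equation}\label{eq:J}
\begin{aligned}
J_a(x,k)&:=-\rea\int_U\int_U f(\omega,\theta,k)\,\re^{\ri k(\omega-\theta)\cdot x}a(\omega)a(\theta)\,\rd\sigma(\omega)\,\rd\sigma(\theta),\\
\cJ_K(x)&:=\frac1K\int_0^KJ_a(x,k)\,\rd k.
\end{aligned}
\end{equation}
For $U=\Sp$ and $a=1$ this is the functional of reverse time migration \cite{CCH}, which is equivalent \cite{Liu} to that of orthogonality sampling \cite{Pot,Gri}. Our main results are the following.
\begin{enumerate}
\item[(i)] For every compact obstacle, frequency averages of the indicator are bounded above and below in terms of hitting probabilities of a diffusion (Theorem \ref{thm:general}).
\item[(ii)] If $O$ is a finite union of $d_j$-sets with $n-2<d_j<n-1$, then thresholding $\cJ_K$ recovers $O$ to within $O(1/K)$ in the Hausdorff distance $d_H$ (Theorem \ref{thm:image}). Lipschitz stability follows (Corollary \ref{cor:lip}). For $n=3$ it implies that
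\begin{equation}\label{eq:intro}
d_H(O_1,O_2)\le C\Big(\sup_{0<k\le K}\|u_1^\infty-u_2^\infty\|_{L^2(U\times U)}+\frac1K\Big).
\end{equation}
\item[(iii)] H\"older stability holds for supports of multifractal measures with no uniform scaling (Theorem \ref{thm:holder}).
\item[(iv)] The reconstruction in (ii) needs only $O(\log K)$ random incident plane waves. Alternatively it needs $O(K^d\log K)$ noisy values of $f$, where $d=\max_jd_j$ (Theorem \ref{thm:sample}).
\end{enumerate}
In $\R^3$, (ii) and (iv) cover Koch curves, Sierpinski triangles and carpets, Cantor dusts of dimension in $(1,2)$, and all finite unions of these.

The range of dimensions cannot be enlarged. A $d$-set with $d\le n-2$ has zero capacity and does not scatter. At $d=n-1$ no uniform estimate of the kind in Corollary \ref{cor:lip} holds (Proposition \ref{prop:sharp}). Thus solid obstacles, such as the Koch snowflake in $\R^2$, lie outside (ii)--(iv). We also need a band of wavenumbers, and we prove nothing about stability at a single prescribed frequency. The threshold $n-1$ agrees with the mean-field prediction of Berry and Percival \cite{BP} that fractal clusters in $\R^3$ become opaque above dimension two.

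The indicator measures how much the obstacle disturbs a wave that is aimed to focus at $x$. We compare it with the value $m(k)$ that the resulting total field takes at $x$. By causality $m$ extends analytically to $\ima k>0$, and on the imaginary axis it is controlled by the maximum principle. There $m$ is close to its free value once the wavelength is much shorter than $\dist(x,O)$, and this forces the indicator to be small. When the wavelength is comparable to $\dist(x,O)$, $m$ must change. Its imaginary part on the real axis is then not small, and time reversal shows that the indicator is not small either. Analyticity in $k$ is a classical source of sum rules for forward scattering (see, e.g., \cite{Nor}). Hitting probabilities of diffusions with drift were used by Denisov and Kupin \cite{DK} to study the absolutely continuous spectrum of Schr\"odinger operators. We need no resolvent bound at real wavenumbers. This matters, because for general compact obstacles the resolvent can grow arbitrarily fast \cite{SC}.

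In \S\ref{sec:op} we derive the identities that we need from the operator equation. In \S\ref{sec:bounds} we prove (i). In \S\ref{sec:main} we prove (ii)--(iv), compare them with earlier work, and show that they are sharp. Standard facts are collected in the appendix.

{\bf Notations.} $B_r(x)$ is the closed ball, and $\delta(x):=\dist(x,O)$. $N(X,r)$ is the largest number of points of $X$ with mutual distances at least $r$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Sp,\sigma)$, and $\|T\|_U$ for the norm of the compression of an operator $T$ to $L^2(U)$. We set $a_0:=\int a\,\rd\sigma\in(0,1]$ and
\[
P_\kappa(k):=\frac{2\kappa}{\pi(k^2+\kappa^2)},\qquad\mbox{so that}\quad\int_0^\infty P_\kappa\,\rd k=1\quad\mbox{for }\kappa>0.
\]
Results stated for $a$ apply in particular to $U=\Sp$, $a=1$, for which the indicator is $J_1$.

\section{The operator equation and the scattering matrix}\label{sec:op}

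In this section and the next, $O$ is any compact set with connected complement. Let $H^{-1}_O$ be the space of elements of $H^{-1}(\R^n)$ supported in $O$. For compactly supported $\psi\in H^{-1}(\R^n)$ and $w\in\Hol(\R^n)$, we write $\int w\psi$ for the bilinear pairing and put $\langle w,\psi\rangle:=\int w\bar\psi$. We say that $w$ \emph{vanishes on $O$} if $\int w\psi=0$ for all $\psi\in H_O^{-1}$. This is equivalent to $w=0$ quasi-everywhere (q.e.) on $O$; see \cite[\S2.1]{CCHRS}.

For $\ima k>0$ let $\cA_k:=(-\Delta-k^2)^{-1}$ on $\R^n$. For real $k\neq0$ let $\cA_k$ be its boundary value, which for $k>0$ is the acoustic Newtonian potential. Its kernel $\Phi_k(x,y)$ is symmetric, and $\Phi_{-\bar k}=\overline{\Phi_k}$.

\begin{proposition}\label{prop:wp}
Let $\ima k\ge0$ and $k\ne0$. For each $w\in\Hol(\R^n)$ there is exactly one $\phi\in H_O^{-1}$ such that $w+\cA_k\phi$ vanishes on $O$. The map $w\mapsto\phi$ depends continuously on $k$, and holomorphically for $\ima k>0$.
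\end{proposition}
\begin{proof}
We need the operator $A_k:H_O^{-1}\to(H_O^{-1})^*$ with sesquilinear form $\langle\cA_k\phi,\psi\rangle$ to be invertible. For $k>0$ this is \cite[Thm.~2.4]{CCHRS} with $\Gamma=O$, and the case $k<0$ follows by conjugation. For $\ima k>0$ it follows from the Lax--Milgram lemma, since
\[
\ima\frac{k}{|\xi|^2-k^2}=\ima k\,\frac{|\xi|^2+|k|^2}{||\xi|^2-k^2|^2}.
\]
Finally, $A_k$ is holomorphic in $\ima k>0$ and norm continuous up to $\R\setminus\{0\}$; see \cite[\S2.2]{CCHRS}.
\end{proof}

Taking $w$ to be a plane wave defines $\phi_{\theta,k}\in H_O^{-1}$ and
\[
u(x,\theta,k)=\re^{\ri k\theta\cdot x}+\cA_k\phi_{\theta,k}(x)
\]
for all such $k$, with $u(x,\theta,-\bar k)=\overline{u(x,\theta,k)}$.

Now let $k>0$. Put $Eg(x):=\int\re^{\ri k\theta\cdot x}g(\theta)\,\rd\sigma(\theta)$, so that $E^*\psi(\omega)=\int\re^{-\ri k\omega\cdot y}\psi(y)$. Taking Fourier transforms gives
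\begin{equation}\label{eq:jump}
\cA_k-\cA_{-k}=2\ri\gamma EE^*,\qquad\ima\langle\cA_k\psi,\psi\rangle=\gamma\|E^*\psi\|^2,\qquad\gamma:=\frac{\pi|\Sp|k^{n-2}}{2(2\pi)^n},
\end{equation}
where $|\Sp|$ is the area of the sphere. The normalisation in \eqref{eq:far} is $f(\cdot,\theta,k)=2\ri\gamma E^*\phi_{\theta,k}$. Define
\[
e_x(\theta):=\re^{-\ri k\theta\cdot x},\qquad v_x(\theta):=\overline{u(x,\theta,k)},\qquad\cR g(\theta):=\overline{g(-\theta)}.
\]
Then $\cR$ is an antiunitary involution, and $\cR e_x=e_x$.

\begin{lemma}\label{lem:S}
$S=I+F$ is unitary, and $Sv_x=\cR v_x$ for $x\in\Omega$.
\end{lemma}
\begin{proof}
For $g\in L^2(\Sp)$ let $u_g=Eg+\cA_k\phi_g$ vanish on $O$. By superposition, $Fg=2\ri\gamma E^*\phi_g$ and $u_g(x)=(g,v_x)$. By \eqref{eq:jump},
\[
\|Sg\|^2-\|g\|^2=4\gamma\big(\ima(g,E^*\phi_g)+\gamma\|E^*\phi_g\|^2\big)=4\gamma\ima\langle u_g,\phi_g\rangle=0.
\]
As $F$ is compact, $S$ is unitary. Again by \eqref{eq:jump}, $u_g=ESg+\cA_{-k}\phi_g$, so that $\overline{u_g}=E\cR Sg+\cA_k\overline{\phi_g}$. By uniqueness, $\overline{u_g}=u_{\cR Sg}$. Evaluating at $x$ gives $(g,v_x)=(Sg,\cR v_x)$ for all $g$, which is the second claim.
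\end{proof}

By unitarity,
\begin{equation}\label{eq:opt}
J_a(x,k)=\rea\big((I-S)ae_x,ae_x\big)=\tfrac12\|(I-S)ae_x\|^2=\tfrac12\|(I-S^*)ae_x\|^2\in[0,2].
\end{equation}
Since $\|ae_x-ae_{x'}\|\le k|x-x'|$, the function $\cJ_K$ is $2K$-Lipschitz. For $x\in\Omega$, $\ima k\ge0$ and $k\ne0$, define
\begin{equation}\label{eq:m}
m_a(k):=\int_\Sp\tilde a(\theta)\,\re^{-\ri k\theta\cdot x}u(x,\theta,k)\,\rd\sigma(\theta),\qquad\tilde a(\theta):=\tfrac12\big(a(\theta)+a(-\theta)\big).
\end{equation}
For $k>0$ we have $m_a(k)=(\tilde ae_x,v_x)$ and $m_a(-k)=\overline{m_a(k)}$.

\begin{lemma}\label{lem:point}
For $x\in\Omega$ and $k>0$,
\[
J_1(x,k)\le2\|v_x-e_x\|^2\qquad\mbox{and}\qquad2|\ima m_a(k)|^2\le J_a(x,k)\,\|v_x\|^2.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:S}, $(S-I)e_x=S(e_x-v_x)+\cR(v_x-e_x)$, which gives the first bound. For the second, let $g:=ae_x$. Then $2m_a=(g,v_x)+(\cR g,v_x)$, and $\overline{(\cR g,v_x)}=(g,\cR v_x)=(S^*g,v_x)$. Hence $2\ima m_a=\ima((I-S^*)g,v_x)$, and we apply \eqref{eq:opt}.
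\end{proof}

Near a resonance $\|v_x\|$ may be very large. The next lemma shows that on average it is no larger than in free space.

\begin{lemma}\label{lem:ldos}
For $x\in\Omega$ and $\kappa>0$, \ $\int_0^\infty\|v_x\|^2P_\kappa\,\rd k\le1$.
\end{lemma}
\begin{proof}
Let $H$ be the negative Dirichlet Laplacian in $\Omega$, and let $0\le\eta\in C_0^\infty(\Omega)$ with $\int\eta=1$. Choose $\psi_k\in H_O^{-1}$ so that $w_k:=\cA_k(\eta+\psi_k)$ vanishes on $O$. Then $w_k|_\Omega=(H-k^2)^{-1}\eta$ for $\ima k>0$. By Proposition \ref{prop:wp} and Stone's formula, the spectral measure of $\eta$ on $(0,\infty)$ is $\pi^{-1}\ima\langle w_k,\eta\rangle\,\rd(k^2)$. For $k>0$,
\[
\ima\langle w_k,\eta\rangle=\ima\langle w_k,\eta+\psi_k\rangle=\gamma\|E^*(\eta+\psi_k)\|^2.
\]
With $u=u(\cdot,\theta,k)$, the symmetry of $\Phi_k$ gives
\[
E^*(\eta+\psi_k)(-\theta)=\int(u-\cA_k\phi_{\theta,k})(\eta+\psi_k)=\int u\eta+\int u\psi_k-\int w_k\phi_{\theta,k}=\int u\eta.
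\]
The Dirichlet heat kernel is at most the free one (\S\ref{app:pot}). Therefore, for $t>0$,
\[
\frac{|\Sp|}{(2\pi)^n}\int_0^\infty\re^{-tk^2}\int_\Sp\Big|\int u\eta\Big|^2\rd\sigma\;k^{n-1}\rd k\le\langle\re^{-tH}\eta,\eta\rangle\le(4\pi t)^{-n/2}=\frac{|\Sp|}{(2\pi)^n}\int_0^\infty\re^{-tk^2}k^{n-1}\rd k.
\]
Let $\eta$ concentrate at $x$. By Fatou's lemma,
\[
\int_0^\infty\re^{-tk^2}\|v_x\|^2k^{n-1}\,\rd k\le\int_0^\infty\re^{-tk^2}k^{n-1}\,\rd k.
\]
As functions of $k^2$, both $k^{1-n}$ and $P_\kappa(k)$ are Laplace transforms of non-negative functions. Hence $k^{1-n}P_\kappa(k)=\int_0^\infty\re^{-tk^2}h(t)\,\rd t$ for some $h\ge0$. Multiply the last inequality by $h(t)$ and integrate.
\end{proof}

\section{Bounds on the indicator for an arbitrary compact obstacle}\label{sec:bounds}

We first estimate the total field at imaginary wavenumbers, where the geometry enters. We then transfer these estimates to the real axis.

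\subsection{Imaginary wavenumbers}

For $x\in\Omega$ and $\kappa>0$ let
\[
q(x,\theta,\kappa):=1-\re^{\kappa\theta\cdot x}u(x,\theta,\ri\kappa),\qquad q_\kappa(x):=\int_\Sp q\,\rd\sigma,\qquad q^a_\kappa(x):=\int_\Sp\tilde aq\,\rd\sigma.
\]
Thus $m_a(\ri\kappa)=a_0-q_\kappa^a(x)$. One can think of $q$ as the probability that the diffusion with generator $\Delta-2\kappa\theta\cdot\nabla$, started at $x$, hits $O$. The proofs do not use this interpretation.

Call a ball $B_r(z)$ \emph{$(s,C_0)$-thick} if $O\cap B_r(z)$ carries a probability measure $\nu$ with
\[
\nu(B_\rho(w))\le C_0(\rho/r)^s,\qquad w\in\R^n,\ \rho>0.
\]

\begin{lemma}\label{lem:q}
Let $x\in\Omega$, $\theta\in\Sp$ and $\kappa>0$.
\begin{enumerate}
\item[(i)] $0\le q(x,\theta,\kappa)\le1$.
\item[(ii)] If $\kappa\delta(x)\ge1$ and $O$ is covered by finitely many balls $B_{1/\kappa}(y_j)$ with $y_j\in O$, then
\[
q_\kappa(x)\le C_n\sum_j(\kappa|x-y_j|)^{1-n}.
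\]
\item[(iii)] If $x$ lies in an $(s,C_0)$-thick ball of radius $r$, with $s>n-2$, then $q(x,\theta,1/r)\ge c_1$. Here $c_1>0$ depends only on $n$, $s$ and $C_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the comparison principle and the functions $G$ and $\mathcal I$ of \S\ref{app:pot}. The real function $W_\theta:=-\re^{\kappa\theta\cdot x}\cA_{\ri\kappa}\phi_{\theta,\ri\kappa}\in H^1(\R^n)$ satisfies
\[
(-\Delta+\kappa^2)W_\theta=0\mbox{ in }\Omega,\qquad W_\theta(y)=\re^{\kappa\theta\cdot(x-y)}\mbox{ q.e.\ on }O,\qquad W_\theta(x)=q(x,\theta,\kappa).
\]

(i) Compare $W_\theta$ with $0$ and with $\re^{\kappa\theta\cdot(x-y)}$. The second comparison is allowed because $W_\theta(y)=o(\re^{-\kappa|y|})$ at infinity.

(ii) Let $W:=\int W_\theta\,\rd\sigma$ and $t_j:=\kappa|x-y_j|\ge1$. Then $W(y)=\mathcal I(\kappa|x-y|)\le\re\,\mathcal I(t_j)$ q.e.\ on $O\cap B_{1/\kappa}(y_j)$. So $W$ lies below the $H^1$ supersolution
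\[
\sum_j\re\,\mathcal I(t_j)\min\big\{1,G(\kappa|y-y_j|)/G(1)\big\}.
\]
Evaluate at $y=x$ and use $\mathcal I(t)G(t)\le C_nt^{1-n}$ for $t\ge1$.

(iii) Let $\kappa=1/r$ and $\Psi(y):=\int G(|y-w|/r)\,\rd\nu(w)$. Since $s>n-2$, summing over dyadic annuli shows that $\Psi$ is bounded in terms of $n,s,C_0$. In particular $\nu$ has finite energy, so $\Psi\in H^1(\R^n)$, and $(-\Delta+\kappa^2)\Psi=0$ in $\Omega$. As $\nu$ is supported in $B_{2r}(x)$, the decay of $G$ gives
\[
\Psi(y)\le C\re^{-|y-x|/r}\le C\re^{\kappa\theta\cdot(x-y)},\qquad y\in\R^n.
\]
Hence $W_\theta\ge\Psi/C$. Finally, $\Psi(x)\ge G(2)$.
\end{proof}

\subsection{Averages over real wavenumbers}

The following lemma expresses causality.

\begin{lemma}\label{lem:hardy}
For $x\in\Omega$, the function $m_a(k)/(k+\ri)$ lies in the Hardy space $H^2$ of the upper half-plane.
\end{lemma}
\begin{proof}
Take $\chi\in C_0^\infty(\R^n)$ equal to $1$ near $O$ and to $0$ near $x$. Choose $R$ so that $B_R(0)$ contains $x$ and the support of $\chi$. For $\ima k>0$ and $u_0(y):=(1-\chi(y))\re^{\ri k\theta\cdot y}$, we have
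\[
u-u_0=(H-k^2)^{-1}(\Delta+k^2)u_0\quad\mbox{in }\Omega.
\]
The resolvent has norm at most $(\ima k)^{-2}$. The function $(\Delta+k^2)u_0$ has $L^2$ norm at most $C(1+|k|)\re^{R\ima k}$. By interior elliptic estimates near $x$, the holomorphic function $g(k):=\re^{2\ri Rk}m_a(k)/(k+\ri)$ therefore satisfies
\[
|g(k)|\le C(1+|k|)^{C}(\ima k)^{-2}.
\]
By \S\ref{app:hardy}, $g(k)=\int T(t)\re^{\ri kt}\,\rd t$ for a tempered distribution $T$ supported in $[0,\infty)$.

Away from $k=0$, the distributional boundary value of $g$ agrees with its continuous extension to the real axis. This extension is in $L^2(\R)$, by $|m_a|\le\|v_x\|$ and Lemma \ref{lem:ldos}. So $T$ is the sum of an $L^2$ function and a polynomial. The polynomial is zero because $T$ vanishes on $(-\infty,0)$. Thus $T\in L^2(0,\infty)$.

It remains to show that $T=0$ on $(0,2R)$. The function $\zeta\mapsto\int_0^{2R}T(t)\re^{\zeta(2R-t)}\,\rd t$ is entire of exponential type, and it is bounded for $\rea\zeta\le0$. For $\zeta>0$ it equals
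\[
\frac{m_a(\ri\zeta)}{\ri(\zeta+1)}-\int_{2R}^\infty T(t)\re^{-\zeta(t-2R)}\,\rd t,
\]
which tends to zero as $\zeta\to+\infty$, by Lemma \ref{lem:q}(i). By the Phragm\'en--Lindel\"of principle in the two right-hand quadrants, and Liouville's theorem, it vanishes identically. So $T=0$ on $(0,2R)$, and the Paley--Wiener theorem completes the proof.
\end{proof}

The next theorem is the basis of all that follows. Its constants depend neither on the obstacle nor on $n$.

\begin{theorem}\label{thm:general}
Let $O$ be compact with connected complement, and let $x\in\Omega$ and $0<\kappa<b$. Then
\begin{equation}\label{eq:upper}
\int_0^\infty J_1(x,k)P_b(k)\,\rd k\le2\int_0^\infty\|v_x-e_x\|^2P_b(k)\,\rd k\le4q_b(x),
\end{equation}
and
\begin{equation}\label{eq:lower}
\int_0^\infty J_a(x,k)P_b(k)\,\rd k\ge8\Big(\frac\kappa b\Big)^2\big(q^a_\kappa(x)-q^a_b(x)\big)^2.
\end{equation}
\end{theorem}
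\begin{proof}
By Lemma \ref{lem:hardy} we may integrate $m_a$ over $\R$ by residues, against the rational kernels below (\S\ref{app:hardy}). Using $m_a(-k)=\overline{m_a(k)}$, we obtain
\begin{align}
m_a(\ri b)&=\int_0^\infty\rea m_a(k)\,P_b(k)\,\rd k,\label{eq:poisson}\\
m_a(\ri\kappa)-m_a(\ri b)&=\frac2\pi\int_0^\infty\ima m_a(k)\,\frac{k(b^2-\kappa^2)}{(k^2+\kappa^2)(k^2+b^2)}\,\rd k.\label{eq:kk}
\end{align}
Now $\|v_x-e_x\|^2=\|v_x\|^2-2\rea m_1+1$. By Lemma \ref{lem:ldos} and \eqref{eq:poisson}, its integral against $P_b$ is at most $2-2m_1(\ri b)=2q_b(x)$. With Lemma \ref{lem:point} this proves \eqref{eq:upper}.

Since $k/(k^2+\kappa^2)\le1/(2\kappa)$, equation \eqref{eq:kk} and Lemma \ref{lem:point} give
\[
|q^a_\kappa(x)-q^a_b(x)|\le\frac b{2\kappa}\int_0^\infty|\ima m_a|P_b\,\rd k\le\frac b{2\sqrt2\,\kappa}\Big(\int_0^\infty J_aP_b\,\rd k\Big)^{1/2}\Big(\int_0^\infty\|v_x\|^2P_b\,\rd k\Big)^{1/2}.
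\]
The last factor is at most $1$ by Lemma \ref{lem:ldos}, and \eqref{eq:lower} follows.
\end{proof}

We now pass to a finite band and a limited aperture.

\begin{corollary}\label{cor:band}
Let $x\in\Omega$.
\begin{enumerate}
\item[(i)] Let $0<\alpha<1$ and $B_\ell(x)\subset\Omega$. Suppose that $q_\kappa\le(\kappa\ell)^{-\alpha}$ on $B_\ell(x)$ for all $\kappa>1/\ell$. Then $\cJ_K(x)\le C(K\ell)^{-\alpha}$ for all $K>0$, where $C$ depends only on $n$, $a$ and $\alpha$.
\item[(ii)] Suppose that $0<\kappa<b$ and $0<\eta\le4(\kappa/b)^2(q_\kappa^a(x)-q_b^a(x))^2$. Then $\cJ_K(x)\ge\eta b/K$ for all $K\ge2b/\eta$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The bound on $q_\kappa$ holds for all $\kappa>0$, since $q_\kappa\le1$. As $P_\kappa\ge1/(\pi\kappa)$ on $(0,\kappa)$, \eqref{eq:upper} gives
\[
\frac1\kappa\int_0^\kappa J_1(x+y,k)\,\rd k\le4\pi(\kappa\ell)^{-\alpha},\qquad|y|\le\ell.
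\]
For all other $y$ the left-hand side is at most $2$.

Extend $a$ to a function in $C_0^\infty(\R^n)$, and write $a(\theta)=\int\re^{-\ri\theta\cdot z}\chi(z)\,\rd z$ with $\chi$ in the Schwartz class. Then $ae_x=\int e_{x+y}\,k^n\chi(ky)\,\rd y$. By \eqref{eq:opt} and the Minkowski and Cauchy--Schwarz inequalities,
\[
J_a(x,k)\le\|\chi\|_{L^1}\int J_1(x+y,k)\,k^n|\chi(ky)|\,\rd y.
\]
For $\kappa/2\le k\le\kappa$ we have $k^n|\chi(ky)|\le C\kappa^n(1+\kappa|y|)^{-n-1}$. Hence
\[
\int_{\kappa/2}^\kappa J_a(x,k)\,\rd k\le C\kappa\big((\kappa\ell)^{-\alpha}+(1+\kappa\ell)^{-1}\big)\le2C\kappa^{1-\alpha}\ell^{-\alpha}.
\]
Sum over $\kappa=2^{-j}K$, $j\ge0$.

(ii) By \eqref{eq:lower}, together with $P_b\le2/(\pi b)$ and $J_a\le2$,
\[
2\eta\le\int_0^\infty J_aP_b\,\rd k\le\frac{2K}{\pi b}\cJ_K(x)+\frac{4b}{\pi K}\le\frac Kb\cJ_K(x)+\eta.\qedhere
\]
\end{proof}

\section{Reconstruction and stability for multifractal obstacles}\label{sec:main}

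We now fix $C_0\ge1$ and exponents with
\[
n-2<s\le d<n-1,\qquad\mbox{and set}\quad\alpha:=n-1-d\in(0,1).
\]
Unless stated otherwise, constants depend only on $n$, $a$ and the parameters of the assumption in force. The obstacles satisfying the assumptions below have dimension less than $n-1$, so their complements are connected.

\subsection{Resolution and Lipschitz stability}

\begin{assumption}\label{ass:U}
$O\subset B_1(0)$ is non-empty and compact, and:
\begin{enumerate}
\item[(a)] $N(O\cap B_R(x),r)\le C_0(R/r)^d$ for $x\in\R^n$ and $0<r\le R$;
\item[(b)] $B_r(z)$ is $(s,C_0)$-thick for $z\in O$ and $0<r\le1$.
\end{enumerate}
\end{assumption}

Recall that a compact set $\Gamma$ is a \emph{$d$-set} if $\mathcal H^d(\Gamma\cap B_r(z))$ is comparable to $r^d$ for $z\in\Gamma$ and $0<r\le1$. Suppose that $O\subset B_1(0)$ is a finite union of $d_j$-sets $\Gamma_j$, as in \cite[Thm.~3.5]{CCHRS}, with $n-2<d_j<n-1$. Then Assumption \ref{ass:U} holds with $s=\min d_j$, $d=\max d_j$ and some $C_0$. Indeed, (a) holds for each $\Gamma_j$ by a volume count. For (b), choose $j$ with $z\in\Gamma_j$ and normalise $\mathcal H^{d_j}|_{\Gamma_j\cap B_r(z)}$. No self-similarity or separation is needed.

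\begin{theorem}\label{thm:image}
There are constants $c,C,L,\Lambda>0$ and $\tau\in(0,1)$ such that the following hold whenever $O$ satisfies Assumption \ref{ass:U}.
\begin{enumerate}
\item[(i)] For $x\in\Omega$ and $K>0$, \ $\cJ_K(x)\le C(K\delta(x))^{-\alpha}$.
\item[(ii)] If $L/K\le\delta(x)\le1$, then $\cJ_K(x)\ge c\,(K\delta(x))^{-1}$.
\item[(iii)] Let $K\ge\Lambda$, and let $\cG$ be a finite set that comes within $\tau/(2K)$ of every point of $B_2(0)$. If $\widetilde\cJ:\cG\to\R$ satisfies $|\widetilde\cJ-\cJ_K|<2\tau$ on $\cG$, then
\begin{equation}\label{eq:rec}
\widetilde O:=\{x\in\cG:\widetilde\cJ(x)\ge3\tau\}\qquad\mbox{satisfies}\qquad d_H(\widetilde O,O)\le\Lambda/K.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $\delta=\delta(x)$ and suppose that $\kappa\delta\ge1$. Apply Lemma \ref{lem:q}(ii) to a maximal $1/\kappa$-separated subset $\{y_j\}$ of $O$. At most $C_0(2^{i+1}\kappa\delta)^d$ of these points satisfy $2^i\delta\le|x-y_j|<2^{i+1}\delta$. Since $d<n-1$, summing over $i\ge0$ gives
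\begin{equation}\label{eq:qU}
q_\kappa(x)\le C_1(\kappa\delta)^{-\alpha}
\end{equation}
for some $C_1\ge1$. Hence Corollary \ref{cor:band}(i) applies with $\ell=C_1^{-1/\alpha}\delta/2$.

(ii) The point $x$ lies in a thick ball of radius $\delta$, so $q^a_{1/\delta}(x)\ge a_0c_1$ by Lemma \ref{lem:q}(iii). By \eqref{eq:qU} there is a constant $L_0\ge2$ with
\[
q^a_{L_0/\delta}(x)\le\|a\|_\infty C_1L_0^{-\alpha}\le a_0c_1/2.
\]
Apply Corollary \ref{cor:band}(ii) with $\kappa=1/\delta$, $b=L_0/\delta$ and $\eta=(a_0c_1/L_0)^2$. This gives (ii) with $c=\eta L_0$ and $L=2L_0/\eta$.

(iii) We first find holes near $O$. Fix $L_1\ge1$ with $2^nC_0(2L_1)^d<L_1^n$, and let $y\in O$ and $r>0$. The set $\{x\in B_{L_1r}(y):\delta(x)\le r\}$ is covered by at most $C_0(2L_1)^d$ balls of radius $2r$. By comparing volumes, it is not all of $B_{L_1r}(y)$. Since $\delta(y)=0$, some $x\in B_{L_1r}(y)$ has $\delta(x)=r$.

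Set $\tau:=c/(6L)=\eta^2/12$. Choose $\Lambda\ge LL_1+1$ with $C\Lambda^{-\alpha}\le\tau$, where $C$ is the constant in (i). If $x\in\cG$ and $\delta(x)\ge\Lambda/K$, then $\cJ_K(x)\le\tau$, so $x\notin\widetilde O$.

Conversely, let $y\in O$ and take $r=L/K\le1$ above. By (ii) there is $x\in B_{LL_1/K}(y)\subset B_2(0)$ with $\cJ_K(x)\ge6\tau$. As $\cJ_K$ is $2K$-Lipschitz, the point of $\cG$ nearest to $x$ has $\cJ_K\ge5\tau$. That point lies in $\widetilde O$ and is within $\Lambda/K$ of $y$.
\end{proof}

For two obstacles with far-field operators $F_1$ and $F_2$, put
\begin{equation}\label{eq:eps}
\varepsilon_K:=\sup_{0<k\le K}\frac{\|F_1(k)-F_2(k)\|_U}{1+k}.
\end{equation}
For $n=3$ we have $\varepsilon_K\le2\sup_{k\le K}\|u_1^\infty-u_2^\infty\|_{L^2(U\times U)}$, so the next result contains \eqref{eq:intro}.

\begin{corollary}\label{cor:lip}
Let $O_1$ and $O_2$ satisfy Assumption \ref{ass:U}, and let $K>0$. Then
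\begin{equation}\label{eq:mean}
\frac1K\int_0^K\|F_1(k)-F_2(k)\|_U\,\rd k\le\tau\quad\Longrightarrow\quad d_H(O_1,O_2)\le\frac{2\Lambda}K.
\end{equation}
Consequently $d_H(O_1,O_2)\le C(\varepsilon_K+K^{-1})$.
\end{corollary}
\begin{proof}
If $K<\Lambda$, the conclusion of \eqref{eq:mean} is trivial. Otherwise, the two indicators differ by at most $\tau$. Taking $\widetilde\cJ$ to be one of them in Theorem \ref{thm:image}(iii) gives one set $\widetilde O$ within $\Lambda/K$ of both obstacles. This proves \eqref{eq:mean}.

Now let $K':=\min\{K,\tau/(2\varepsilon_K)\}$. If $K'\ge\Lambda$, then $\|F_1-F_2\|_U\le2K'\varepsilon_K\le\tau$ on $(0,K')$. So in every case $d_H(O_1,O_2)\le2\Lambda/K'$.
\end{proof}

\begin{remark}[Low frequencies are not needed]
Since $0\le J_a\le2$, omitting the wavenumbers $k<\tau K/2$ changes $\cJ_K$ by at most $\tau$. So \eqref{eq:rec} needs only a band $[\tau K/2,K]$ of fixed ratio. It requires no initial guess and no continuation from low frequency.
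\end{remark}

\subsection{General multifractal measures}

We next drop the uniformity across scales. The upper bound on $\mu$ below is the upper regularity condition under which \cite[\S3]{CCHRS} writes the operator equation as an integral equation. The local dimensions of $\mu$ may vary arbitrarily in $[s,t]$, and $t$ may exceed $n-1$.

\begin{assumption}\label{ass:M}
$O\subset B_1(0)$ is the support of a non-zero Radon measure $\mu$. For some fixed $t\ge s$, and all $y\in O$, $z\in\R^n$ and $0<r\le1$,
\[
\mu(B_r(z))\le C_0r^s,\qquad\mu(B_r(y))\ge C_0^{-1}r^t,\qquad N(O,r)\le C_0r^{-d}.
\]
\end{assumption}

Under this assumption Lemma \ref{lem:q}(ii) gives
\begin{equation}\label{eq:qM}
q_\kappa(x)\le C\kappa^{-\alpha}\delta(x)^{1-n},\qquad\kappa\ge\max\{1,1/\delta(x)\}.
\end{equation}

\begin{lemma}\label{lem:M}
There are constants $\lambda,\rho_0,c>0$ with the following property. If $O$ satisfies Assumption \ref{ass:M}, $y\in O$ and $0<\rho\le\rho_0$, then
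\[
\cJ_{K'}(x)\ge c\,|\log\rho|^{-4}\qquad\mbox{for some }x\in B_{3\rho}(y)\mbox{ and some }K'\in[\rho^{-1},\rho^{-\lambda-1}].
\]
\end{lemma}
\begin{proof}
We first find a thick ball. Let $s':=(s+n-2)/2$, $\nu:=\mu|_{B_\rho(y)}$, and
\[
\Theta:=\sup\{r^{-s'}\nu(B_r(z)):z\in\R^n,\ 0<r\le\rho\}\in[C_0^{-1}\rho^{t-s'},C_0].
\]
Choose $z$ and $r\le\rho$ with $\nu(B_r(z))\ge\Theta r^{s'}/2$. The normalised restriction of $\nu$ shows that $B_r(z)$ is $(s',2)$-thick. Moreover $B_r(z)\subset B_{3\rho}(y)$, and the upper bound on $\mu$ gives
\[
r^{s-s'}\ge\rho^{t-s'}/(2C_0^2).
\]
Let $r_0:=r^n/(2^{n+1}C_0)$. The $r_0$-neighbourhood of $O$ is covered by at most $C_0r_0^{-d}$ balls of radius $2r_0$. Since $n-d>1$, their total volume is less than that of $B_r(z)$. So some $x\in B_r(z)$ has $\delta(x)\ge r_0$.

By Lemma \ref{lem:q}(iii), $q^a_{1/r}(x)\ge2c_2$ for a constant $c_2>0$. For small $\rho$, both $r$ and $r_0$ exceed a fixed power of $\rho$. By \eqref{eq:qM} we can therefore fix $\lambda$ so that $\rho^{-\lambda}\ge4/r$ and $q^a_\kappa(x)\le c_2$ for all $\kappa\ge\rho^{-\lambda}/2$.

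Choose $j_0$ with $\rho^{-\lambda}/2\le2^{j_0}/r<\rho^{-\lambda}$, so that $1\le j_0\le C|\log\rho|$. By telescoping, some $b=2^j/r$ with $1\le j\le j_0$ satisfies $q^a_{b/2}(x)-q^a_b(x)\ge c_2/j_0$. Apply Corollary \ref{cor:band}(ii) with $\kappa=b/2$, $\eta=(c_2/j_0)^2$ and $K'=2b/\eta$. This gives $\cJ_{K'}(x)\ge\eta^2/2$, and $K'$ is in the stated range when $\rho$ is small.
\end{proof}

\begin{theorem}\label{thm:holder}
There are constants $C,\beta>0$ such that, if $O_1$ and $O_2$ satisfy Assumption \ref{ass:M} and $K>0$, then
\[
d_H(O_1,O_2)\le C(\varepsilon_K+K^{-1})^\beta.
\]
\end{theorem}
\begin{proof}
Let $\varepsilon:=\varepsilon_K+K^{-1}$, $\rho:=\varepsilon^{1/(\lambda+2)}$ and $D:=d_H(O_1,O_2)\le2$. We may assume that $\rho$ is small and that $D\ge6\rho$, since otherwise there is nothing to prove. By symmetry we may assume that $\dist(y,O_2)=D$ for some $y\in O_1$. Let $x$ and $K'$ be given by Lemma \ref{lem:M} for $O_1$. Then $\dist(x,O_2)\ge D/2$.

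By \eqref{eq:qM}, Corollary \ref{cor:band}(i) applies to $O_2$ at $x$, with $\ell$ a small constant multiple of $D^{(n-1)/\alpha}$. So the indicator $\cJ_{K'}(x)$ of $O_2$ is at most $C\rho^\alpha D^{1-n}$.

By unitarity $\|F_1-F_2\|_U\le2$, and hence $\|F_1(k)-F_2(k)\|_U\le2\varepsilon(1+k)$ for all $k>0$, including $k>K$. The two indicators $\cJ_{K'}(x)$ thus differ by at most $4\varepsilon K'\le4\rho$. We conclude that
\[
c\,|\log\rho|^{-4}\le C\rho^\alpha D^{1-n}+4\rho.
\]
For small $\rho$ this gives $D^{n-1}\le C\rho^{\alpha/2}$, which proves the theorem.
\end{proof}

\subsection{Finitely many noisy measurements}

We return to Assumption \ref{ass:U}. Let $k_i$, $\theta_i$, $\omega_i$, for $1\le i\le M$, be independent. Take $k_i$ uniform on $(0,K)$, and $\theta_i,\omega_i$ with law $a\,\rd\sigma/a_0$. We consider two kinds of data.
\begin{enumerate}
\item[(A)] \emph{Far-field patterns.} We are given any $Y_i\in L^2(U)$ with $\|Y_i-f(\cdot,\theta_i,k_i)\|_{L^2(U)}\le\tau/2$. Put
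\[
X_i(x):=-a_0\rea\int_UY_i(\omega)\,\re^{\ri k_i(\omega-\theta_i)\cdot x}a(\omega)\,\rd\sigma(\omega).
\]
\item[(B)] \emph{Point values.} We are given $Y_i=f(\omega_i,\theta_i,k_i)+\xi_i$. The errors $\xi_i$ are independent of each other and of all the sampling points, with mean zero and variance at most $V$. Put
\[
X_i(x):=-a_0^2\rea\big(Y_i\,\re^{\ri k_i(\omega_i-\theta_i)\cdot x}\big).
\]
\end{enumerate}
Take $\cG$ as in Theorem \ref{thm:image}, with $\#\cG\le CK^n$. Given $p\in(0,1/2)$, split the data into $\lceil8\log(\#\cG/p)\rceil$ blocks of equal size, discarding any remainder. Let $\widetilde\cJ(x)$ be the median of the block means of $X_i(x)$, and define $\widetilde O$ by \eqref{eq:rec}.

\begin{theorem}\label{thm:sample}
Let $O$ satisfy Assumption \ref{ass:U}, and let $K\ge\Lambda$. Then $d_H(\widetilde O,O)\le\Lambda/K$ with probability at least $1-p$, provided that
\[
M\ge C\log(K/p)\quad\mbox{in case (A)},\qquad M\ge C(K^d+V)\log(K/p)\quad\mbox{in case (B)}.
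\]
\end{theorem}
\begin{proof}
In case (A) the errors change each $X_i(x)$, and so $\widetilde\cJ(x)$, by at most $\tau/2$. Without them, $X_i(x)$ has mean $\cJ_K(x)$ and $|X_i(x)|\le a_0|(F^*ae_x)(\theta_i)|$. By \eqref{eq:opt} its variance is at most $4\|a\|_\infty$.

In case (B) the mean is again $\cJ_K(x)$. To bound the variance, apply \eqref{eq:upper} with $b=K$ at the point $R\omega$, $R\ge2$. There $q_K\le CK^d(KR)^{1-n}$, by Lemma \ref{lem:q}(ii). Multiply by $R^{n-1}$ and let $R\to\infty$. By \eqref{eq:far} and Fatou's lemma,
\[
\int_0^\infty k^{1-n}\|f(\omega,\cdot,k)\|^2P_K(k)\,\rd k\le CK^{d+1-n},\qquad\omega\in\Sp.
\]
On $(0,K)$ we have $k^{1-n}P_K(k)\ge K^{-n}/\pi$, and so
\begin{equation}\label{eq:power}
\mathbb E|f(\omega_i,\theta_i,k_i)|^2\le CK^d.
\end{equation}
Hence the variance of $X_i(x)$ is at most $C(K^d+V)$.

In both cases, the median-of-means bound of \S\ref{app:stat} and a union bound over $\cG$ show that $|\widetilde\cJ-\cJ_K|\le3\tau/2$ on $\cG$ with probability at least $1-p$. Now apply Theorem \ref{thm:image}(iii).
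\end{proof}

By \eqref{eq:power}, the choice $V=K^d$ allows noise that is, up to a constant factor, at least as strong as the signal in mean square.

\begin{remark}[Comparison with known results]\label{rem:known}
H\"older or Lipschitz stability is known for finite-dimensional families of obstacles, such as polyhedra with a lower bound on the face size \cite{Ron} and parametrised star-shaped bodies \cite{Fin}. The latter work also uses finitely many random measurements. High-frequency asymptotics determine smooth convex obstacles \cite{Maj}, and the effect of increasing the frequency on stability and instability is studied in \cite{RS}.

For Lipschitz obstacles and fixed $k$, Liu \cite{Liu} proves a lower bound for the indicator inside the obstacle and its decay at infinity; see also \cite{CCH}. The dependence on $k$ is not tracked there, and no error bound for the reconstructed set results. Recovery guarantees with multiple scattering are available for finitely many point scatterers that lie on a grid \cite{Fan}, or with an error controlled by their strength and separation \cite{APS}. We know of no earlier stability estimate of power type for a class of fractal obstacles.
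\end{remark}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] If $O_2=O_1+z$, then $d_H(O_1,O_2)=|z|$ and $\|F_1(k)-F_2(k)\|_U\le2k|z|$. So neither the order $1/K$ in \eqref{eq:mean} nor the Lipschitz exponent in Corollary \ref{cor:lip} can be improved.
\item[(ii)] Let $s=d$, let $C_0$ be large enough, and fix $\Lambda'\ge1$. In case (B), let the $\xi_i$ be circular complex Gaussian variables of variance $V$. Suppose that $K$ is large, and that some estimator has Hausdorff error at most $\Lambda'/K$ with probability at least $1/2$, for every $O$ satisfying Assumption \ref{ass:U}. Then $M\ge cV$, where $c>0$ may depend on $\Lambda'$. So Theorem \ref{thm:sample} is optimal up to the logarithm whenever $V\ge K^d$.
\item[(iii)] There are compact sets $O_1^h,O_2^h$, $0<h<1/2$, with connected complements, that satisfy Assumption \ref{ass:U}(a),(b) with $s=d=n-1$ and a fixed $C_0$, such that $d_H(O_1^h,O_2^h)=1$ and
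\[
\lim_{h\to0}\int_0^K\|F_1^h(k)-F_2^h(k)\|_\Sp\,\rd k=0\qquad\mbox{for every }K>0.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The distance is attained at a point of $O_2$ that is extreme in the direction $z$. Also $S_2=TS_1T^*$, where $T$ is multiplication by $e_z$, and $\|T-I\|_\Sp\le k|z|$.

(ii) Let $O_*\subset B_1(0)$ be the Cantor dust obtained from a cube by repeatedly keeping the $2^n$ corner cubes of ratio $2^{-n/d}<1/2$. It is a $d$-set. Fix a generation, consisting of $Q$ cubes. For each subset $\mathcal Q$ of these cubes, form $O_{\mathcal Q}$ by deleting from $O_*$ the first child of every cube in $\mathcal Q$.

Every cube of the construction that meets $O_{\mathcal Q}$ keeps at least the fraction $1-2^{-n}$ of its $\mathcal H^d$ measure. So the sets $O_{\mathcal Q}$ are $d$-sets with uniform constants, and they satisfy Assumption \ref{ass:U} with a common $C_0$. Any two of them are at Hausdorff distance at least $cQ^{-1/d}$. Choose the last generation for which this exceeds $2\Lambda'/K$. Then $Q\ge cK^d$.

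The estimator identifies $\mathcal Q$, among $2^Q$ possibilities, with probability at least $1/2$. By \eqref{eq:power}, the relative entropy of the data with respect to the same experiment with $f=0$ is $M\,\mathbb E|f|^2/V\le CMK^d/V$. Fano's inequality (\S\ref{app:stat}) gives $CMK^d/V+\log2\ge\frac12Q\log2$. So $M\ge cV$ for large $K$.

(iii) Let $\Gamma_1:=\Sp$, and let $\Gamma_2$ be the union of $\Sp$ and a flat $(n-1)$-dimensional disc with centre $0$ and radius $1/2$. Fix $y_0\in\Sp$ and set $O_j^h:=\{y\in\Gamma_j:|y-y_0|\ge h\}$. The geometric claims are clear.

The spaces $H^{-1}_{O_j^h}$ increase as $h\downarrow0$, and their union is dense in $H^{-1}_{\Gamma_j}$. Indeed, an $H^1$ function that annihilates the union vanishes q.e.\ on $\Gamma_j\setminus\{y_0\}$, hence q.e.\ on $\Gamma_j$. The density for $O_j^h$ is the Galerkin approximation, from $H^{-1}_{O_j^h}$, to the solution of the operator equation on $\Gamma_j$.

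By \cite[Prop.~2.3, Thm.~2.4, Cor.~2.5]{CCHRS}, that operator is coercive plus compact and is invertible for all $k$ outside a discrete set. Its solution produces the scattered field of the unit ball. For such $k$, Galerkin quasi-optimality \cite[\S4.2]{SS} shows that the densities converge, uniformly in $\theta\in\Sp$. So $F_1^h(k)$ and $F_2^h(k)$ both converge in norm to the far-field operator of the ball. Since $\|F_1^h-F_2^h\|_\Sp\le2$, dominated convergence completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Potential theory}\label{app:pot}

Write $\Phi_{\ri\kappa}(x,y)=\kappa^{n-2}G(\kappa|x-y|)$ and $\mathcal I(t):=\int_\Sp\re^{t\theta_1}\rd\sigma(\theta)$. Up to powers of $t$ and constants these are modified Bessel functions \cite[Ch.~10]{NIST}. The function $G$ is positive and decreasing, and $G(t)=O(t^{2-n}+|\log t|)$ as $t\to0$. For $t\ge1$,
\[
G(t)\le C_nt^{-(n-1)/2}\re^{-t},\qquad\mathcal I(t)\le C_nt^{-(n-1)/2}\re^{t}.
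\]

The \emph{comparison principle} is the following. Let $Z\in\Hol(\R^n)$ be real, with $(-\Delta+\kappa^2)Z\le0$ in $\Omega$ and $Z\le0$ q.e.\ on $O$. Suppose that either $Z\in H^1(\R^n)$ or $Z_+$ has compact support. Then $Z\le0$. Indeed, $Z_+$ lies in the $H^1$ closure of $C_0^\infty(\Omega)$ by \cite[Thm.~9.1.3]{AH}, and using it as a test function gives $Z_+=0$.

The Dirichlet heat kernel of any open subset of $\R^n$ is non-negative and is bounded by the free heat kernel, hence by $(4\pi t)^{-n/2}$ \cite[\S2.1]{Dav}.

\subsection{Holomorphic functions in a half-plane}\label{app:hardy}

Suppose that $g$ is holomorphic in $\ima k>0$, with $|g(k)|\le C(1+|k|)^C(\ima k)^{-2}$. Then $g$ is the Fourier--Laplace transform of a tempered distribution $T$ supported in $[0,\infty)$. As $\epsilon\downarrow0$, $g(\cdot+\ri\epsilon)$ converges in the sense of tempered distributions to the Fourier transform of $T$ \cite[\S IX.3]{ReS}. By the Paley--Wiener theorem, $g\in H^2$ if and only if $T\in L^2$.

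Let $g\in H^2$, and let $r$ be a rational function that vanishes at infinity and has only simple, non-real poles. Then $\int_\R gr\,\rd k$ is $2\pi\ri$ times the sum of the residues of $gr$ in the upper half-plane. This follows from partial fractions and Cauchy's formula for $H^2$.

\subsection{Two statistical facts}\label{app:stat}

Take independent random variables with a common mean and with variance at most $v$. Divide them into $B$ blocks, each of size at least $4v/\tau^2$. By the inequalities of Chebyshev and Hoeffding, the median of the block means is within $\tau$ of the common mean with probability at least $1-\re^{-B/8}$ \cite{LM}.

Suppose that each of $T$ probability laws has relative entropy at most $\Xi$ with respect to one fixed law. Fano's inequality states that any rule for identifying the law from one sample succeeds, on average over the $T$ laws, with probability at most $(\Xi+\log2)/\log T$ \cite[Ch.~2]{Tsy}.

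\end{document}
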